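\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\usepackage{a4wide}

\newcommand\SB{\mathfrak{B}}
\newcommand\PT{\mathcal{PT}}
\newcommand\diag{\operatorname{diag}}
\newcommand\row{\operatorname{row}}
\newcommand\so{\operatorname{so}}
\newcommand\wex{\operatorname{wex}}
\newcommand\fwex{\operatorname{fwex}}
\renewcommand\neg{\operatorname{neg}}
\newcommand\cro{\operatorname{cr}}
\newcommand\wt{\operatorname{wt}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{An insertion approach to the $q$-Eulerian numbers of type $B$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Corteel, Josuat-Verg\`es and Kim defined a $q$-analog of the type $B$ Eulerian
numbers by counting crossings in signed permutations. They proved that it is
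symmetric, even with a further parameter for negative entries, and that it
specializes to the binomial coefficients, the type $B$ Narayana numbers and the
type $B$ Eulerian numbers.

We give a short proof of all these facts from the definitions. Inserting a
letter $\pm1$ among the negative entries of a signed permutation gives a
recurrence in which the symmetry is visible, and each special value follows from
it in a few lines. The same recurrence also yields the interpretation by
permutation tableaux and the enumeration formula.
\end{abstract}

\setcounter{tocdepth}{1}
\maketitle
\tableofcontents

\section{Introduction}

The $q$-Eulerian numbers of type $B$ were introduced in \cite{CJK} as a
counterpart of the $q$-Eulerian numbers of Williams \cite{W}. Let us first
recall how they are defined. We write $\SB_n$ for the set of \emph{signed
permutations}, {\it i.e.} of words $\pi=\pi_1\cdots\pi_n$ in the integers such
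that $|\pi_1|\cdots|\pi_n|$ is a permutation of $[n]=\{1,\dots,n\}$. Put
\[
\wex(\pi)=\#\{i:\pi_i\ge i\},\qquad \neg(\pi)=\#\{i:\pi_i<0\},\qquad
\fwex(\pi)=2\wex(\pi)+\neg(\pi).
\]
Following \cite{CJW}, we call $(i,j)\in[n]^2$ a \emph{crossing} if it satisfies
one of the mutually exclusive conditions
\[
\text{(a)}\ \ i<j\le\pi_i<\pi_j,\qquad
\text{(b)}\ \ j\le-\pi_i<\pi_j,\qquad
\text{(c)}\ \ i>j>\pi_i>\pi_j,
\]
and $\cro(\pi)$ stands for the number of these pairs. Let
\[
\wt(\pi)=y^{\fwex(\pi)}t^{\neg(\pi)}q^{\cro(\pi)},\qquad
B_n=B_n(y,t,q)=\sum_{\pi\in\SB_n}\wt(\pi).
\]
For $n\ge1$, we split this sum as $B_n=B_n^++B_n^-$ according to the sign of
$\pi_1$. With $[y^k]$ denoting coefficient extraction, the \emph{$q$-Eulerian
numbers of type $B$} and their refinement are
\[
E^B_{n,k}(q)=\sum_{\substack{\pi\in\SB_n\\ \lfloor\fwex(\pi)/2\rfloor=k}}q^{\cro(\pi)},
\qquad\qquad
B^*_{n,k}(t,q)=[y^k]\,(tB_n^++B_n^-).
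\]

The \emph{type $B$ Eulerian number} $E^B_{n,k}$ counts the $\pi\in\SB_n$ such
that the word $0\,\pi_1\cdots\pi_n$ has $k$ descents. These numbers are
characterized by the classical identity \cite[Theorem~3.4]{Br}
\begin{equation}\label{eq:euler}
\sum_{k=0}^nE^B_{n,k}\,x^k=(1-x)^{n+1}\sum_{i\ge0}(2i+1)^nx^i,
\end{equation}
which is the only result that we use without proof.

Our aim is a simple proof of the main theorem of \cite{CJK}. We leave aside the
trivial case $E^B_{0,0}(q)=1$.

\begin{thm}[{\cite[Theorems~1.2 and~1.3]{CJK}}]\label{main}
Let $n\ge1$. For $1\le k\le 2n$,
\begin{equation}\label{eq:symB}
B^*_{n,k}(t,q)=B^*_{n,2n+1-k}(t,q).
\end{equation}
For $0\le k\le n$,
\begin{gather}
E^B_{n,k}(q)=E^B_{n,n-k}(q),\label{eq:symE}\\
E^B_{n,k}(-1)=\binom nk,\qquad E^B_{n,k}(0)=\binom nk^2,\qquad
E^B_{n,k}(1)=E^B_{n,k}.\label{eq:values}
\end{gather}
\end{thm}

The original proof uses a different tool for each assertion.
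\begin{itemize}
\item The symmetries are obtained by turning a signed permutation into an
ordered matching, and showing that certain rotations preserve the number of
crossings. A second proof, on permutation tableaux, was found by Cho and Park
\cite{CP}.
\item The value at $q=1$ relies on a bijection of Foata and Han.
\item The value at $q=-1$ is read from a continued fraction, which is reached
through the zigzag bijection and the Matrix Ansatz of \cite{CJW}, or through a
bijection with labeled paths.
\item The value at $q=0$ is deduced from an enumeration formula, whose proof
needs in addition Lagrange inversion, Schr\"oder paths and a second continued
fraction. An alternative via noncrossing partitions is sketched.
\end{itemize}

Here everything is derived from one recurrence. Let $[m]_q=1+q+\dots+q^{m-1}$,
and let $D_q$ be the linear operator on polynomials in $t$ given by
$D_q(t^m)=[m]_qt^{m-1}$.

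\begin{thm}[{\cite[Theorem~1.7]{CJK}}]\label{rec}
For $n\ge0$, we have $B_{n+1}=(y+t)\,D_q\big[(1+yt)B_n\big]$.
\end{thm}

In \cite{CJK} this recurrence is a by-product of the Matrix Ansatz for tableaux,
and it is not used to prove Theorem~\ref{main}. We make two observations about
it. First, it has a direct proof on signed permutations (Section~\ref{sec:ins}).
Second, when it is iterated, the factor $y+t$ of one step meets the factor
$1+yt$ of the next, and their product is palindromic in $y$. This proves the
symmetries, and the three special values follow quickly
(Section~\ref{sec:euler}).

The closest earlier argument that we know is due to Eu, Fu, Hsu and Liao
\cite[Section~3]{EFHL}. Starting from the labeled paths of \cite{CJK}, they
extract the factor $y^2+yt$ from $B_n$, and evaluate the quotient at $y^2=-1$
with an involution. This quotient is our polynomial $C_n$. At $y^2=-1$, our
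recurrence for $C_n$ reduces to the one defining the $q$-derivative polynomials
$R_n(t,q)$ of Josuat-Verg\`es \cite{J}.

The proof of Theorem~\ref{main} is complete at the end of
Section~\ref{sec:euler}. The next two sections are complements. In
Section~\ref{sec:tab} we check that $B_n$ is also the generating function of
type $B$ permutation tableaux, and in Section~\ref{sec:formula} we obtain the
enumeration formula of \cite{CJK} without continued fractions.
Section~\ref{sec:open} contains two questions.

\section{Insertion in signed permutations}\label{sec:ins}

\subsection{The sign of the first entry}
The following fact is observed on diagrams in \cite[Lemma~3.9]{CJK}. We check it
on the definition.

\begin{lem}\label{sign}
For $n\ge1$, we have $tB_n^+=yB_n^-$.
\end{lem}

\begin{proof}
Let $v=|\pi_1|$ and $k\ge2$. The pair $(1,k)$ is a crossing if and only if
$k\le v<\pi_k$: this is (a) when $\pi_1=v$, and (b) when $\pi_1=-v$. The pair
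$(k,1)$ is a crossing if and only if $-v<\pi_k<0$: this is (b) when $\pi_1=v$,
and (c) when $\pi_1=-v$. So changing $\pi_1$ from $v$ to $-v$ preserves the
crossings, and it replaces a factor $y^2$ of the weight with $yt$.
\end{proof}

\subsection{\texorpdfstring{Inserting the letter $\pm1$}{Inserting the letter 1 or -1}}
Let $\sigma\in\SB_n$ and $m=\neg(\sigma)$. Increase all positions and all
absolute values in $\sigma$ by $1$, so that both range over $\{2,\dots,n+1\}$.
This does not affect the inequalities defining $\wex$, $\neg$ and $\cro$. Let
$w_1,\dots,w_m$ be the negative entries after this shift, and let
$p_1<\dots<p_m$ be their respective positions. Choose
\[
\epsilon=-1\ \text{ and }\ 0\le r\le m,\qquad\text{or}\qquad
\epsilon=1\ \text{ and }\ 1\le r\le m.
\]
We define $\pi\in\SB_{n+1}$ by leaving the positive entries where they are, and
writing
\[
w_1,\dots,w_r,\ \epsilon,\ w_{r+1},\dots,w_m
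\qquad\text{in the positions}\qquad 1,p_1,\dots,p_m.
\]
Then $\pi_1<0$. Every $\pi\in\SB_{n+1}$ with $\pi_1<0$ arises from exactly one
triple $(\sigma,\epsilon,r)$, because the displayed word is the subword of $\pi$
formed by the entries $\le1$.

\begin{lem}\label{ins}
We have $\wt(\pi)=ytq^r\wt(\sigma)$ if $\epsilon=-1$, and
$\wt(\pi)=q^{r-1}\wt(\sigma)$ if $\epsilon=1$.
\end{lem}

\begin{proof}
The letter $\epsilon$ never creates a weak excedance, so the powers of $y$ and
$t$ are as claimed. To count crossings, call an entry \emph{large} if it is at
least $2$, and \emph{small} otherwise. The large entries do not move, so the
crossings between two of them are unchanged. These include all crossings of type
(a).

The number of crossings between a large entry $\pi_k$ and the small entries is,
by (b) and (c),
\[
\#\{\text{small entries } x:\ k\le -x<\pi_k\}
\;+\;\#\{\text{positions $p$ of small entries}:\ k>p>\pi_k\}.
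\]
This does not depend on how the small entries are arranged in their positions.
Since $k\ge2$ and $\pi_k\ge2$, neither the new entry $x=\epsilon$ nor the new
position $p=1$ is counted. So this number is unchanged too.

Two small entries can only cross by (c). Hence they cross exactly when they
appear in increasing order, unless the first is in position $1$ and the second
equals $1$. The letters $w_i$ keep their relative order, and they are all less
than $\epsilon$. Thus the new crossings are those of $\epsilon$ with
$w_1,\dots,w_r$, where $w_1$ is omitted if $\epsilon=1$.
\end{proof}

\begin{example}
The signed permutation $\sigma=3,-4,-2,5,1$ has $5$ crossings. Here
$(w_1,w_2)=(-5,-3)$ and $(p_1,p_2)=(3,4)$. The five insertions are as follows,
with the small entries underlined.
\[
\begin{array}{c|lc|lc}
r&\epsilon=-1&\cro&\epsilon=1&\cro\\ \hline
0&\underline{-1},4,\underline{-5},\underline{-3},6,2&5&&\\
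1&\underline{-5},4,\underline{-1},\underline{-3},6,2&6&
  \underline{-5},4,\underline{1},\underline{-3},6,2&5\\
2&\underline{-5},4,\underline{-3},\underline{-1},6,2&7&
  \underline{-5},4,\underline{-3},\underline{1},6,2&6
\end{array}
\]
\end{example}

\begin{proof}[Proof of Theorem~\ref{rec}]
By Lemma~\ref{ins}, the signed permutations built from $\sigma$ have total weight
\[
\big([m]_q+yt[m+1]_q\big)\wt(\sigma)=t\,D_q\big[(1+yt)\wt(\sigma)\big].
\]
Therefore $B_{n+1}^-=t\,D_q[(1+yt)B_n]$, and Lemma~\ref{sign} gives
$B_{n+1}^+=y\,D_q[(1+yt)B_n]$.
\end{proof}

\section{\texorpdfstring{$q$-Eulerian numbers of type $B$}{q-Eulerian numbers of type B}}
\label{sec:euler}

We now prove Theorem~\ref{main}. Define polynomials $C_n=C_n(y,t,q)$ by
\begin{equation}\label{eq:C}
C_1=1,\qquad C_{n+1}=D_q\big[(y+t)(1+yt)\,C_n\big].
\end{equation}
Since $B_1=y(y+t)$, Theorem~\ref{rec} shows that $B_n=y(y+t)C_n$. By
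Lemma~\ref{sign}, we get $B_n^+=y^2C_n$ and $B_n^-=ytC_n$. Hence
\begin{align}
B^*_{n,k}(t,q)&=[y^{k-1}]\ t(1+y)C_n(y,t,q),\label{eq:BC}\\
E^B_{n,k}(q)&=[y^{2k+1}]\ (1+y)B_n(y,1,q)=[y^{2k}]\ (1+y)^2C_n(y,1,q).\label{eq:EC}
\end{align}

\subsection{The symmetry}
Say that $f$ is \emph{$d$-palindromic} if $y^df(1/y)=f(y)$. The factor
\begin{equation}\label{eq:factor}
(y+t)(1+yt)=(1+y^2)\,t+y\,(1+t^2)
\end{equation}
is $2$-palindromic, and $D_q$ does not act on $y$. So $C_n$ is
$(2n-2)$-palindromic. It follows that $(1+y)C_n$ is $(2n-1)$-palindromic and
$(1+y)^2C_n$ is $2n$-palindromic. By \eqref{eq:BC} and \eqref{eq:EC}, this proves
\eqref{eq:symB} and \eqref{eq:symE}.

\subsection{\texorpdfstring{The value at $q=-1$}{The value at q=-1}}
As $[2]_{-1}=0$, the operator $D_{-1}$ sends \eqref{eq:factor} to $1+y^2$, which
is free of $t$. Thus $C_n(y,t,-1)=(1+y^2)^{n-1}$. The even part of
$(1+y)^2(1+y^2)^{n-1}$ is $(1+y^2)^n$, so \eqref{eq:EC} gives
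$E^B_{n,k}(-1)=\binom nk$.

\subsection{\texorpdfstring{The value at $q=0$}{The value at q=0}}
We use the classical reflection principle, in algebraic form. Let
\begin{equation}\label{eq:K}
K=(1+yt)(1+y/t),\qquad
\kappa_{n,j}=[t^j]K^n=\sum_{a\ge0}\binom n{a+j}\binom na y^{2a+j},
\end{equation}
and let $\{f\}$ be the part of a Laurent polynomial $f$ with positive powers of
$t$. At $q=0$, the recurrence \eqref{eq:C} reads $tC_{n+1}=\{K\cdot tC_n\}$. If
$f(1/t)=-f(t)$, then $f$ has no constant term. Since $K$ raises exponents by at
most $1$, it follows that $\{K\{f\}\}=\{Kf\}$. By induction,
\[
tC_n(y,t,0)=\big\{(t-t^{-1})K^{n-1}\big\}
=\sum_{j\ge1}(\kappa_{n-1,j-1}-\kappa_{n-1,j+1})\,t^j.
\]
At $t=1$ the sum telescopes to $\kappa_{n-1,0}+\kappa_{n-1,1}$, and \eqref{eq:EC}
gives
\[
E^B_{n,k}(0)=\binom{n-1}k^2+2\binom{n-1}k\binom{n-1}{k-1}+\binom{n-1}{k-1}^2
=\binom nk^2.
\]

\subsection{\texorpdfstring{The value at $q=1$}{The value at q=1}}
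We work in $\mathbb Q[t][[y]]$. At $q=1$, Theorem~\ref{rec} says that
$(1+yt)B_n=\delta^n(1+yt)$, where $\delta$ is the derivation
$(y+t)(1+yt)\frac{\partial}{\partial t}$. The series $u=y(y+t)/(1+yt)$ satisfies
\[
\delta u=(1-y^2)\,u,\qquad 1+yt=\frac{1-y^2}{1-u}=(1-y^2)\sum_{j\ge0}u^j.
\]
Hence $(1+yt)B_n(y,t,1)=(1-y^2)^{n+1}\sum_{j\ge0}j^nu^j$. Put $t=1$, so that
$u=y$, and keep the odd powers of $y$. By \eqref{eq:EC},
\[
\sum_{k=0}^nE^B_{n,k}(1)\,y^{2k+1}=(1-y^2)^{n+1}\sum_{i\ge0}(2i+1)^ny^{2i+1}.
\]
Comparing with \eqref{eq:euler}, we get $E^B_{n,k}(1)=E^B_{n,k}$. This completes
the proof of Theorem~\ref{main}.\qed

\begin{remark}\label{gamma}
The argument gives more than symmetry. By \eqref{eq:C} and \eqref{eq:factor},
$C_n$ is a homogeneous polynomial of degree $n-1$ in the two quantities $y$ and
$1+y^2$, with coefficients in $\mathbb N[t,q]$. Multiply by
$(1+y)^2=(1+y^2)+2y$, put $t=1$ and take the even part. With $x=y^2$, we find
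\[
\sum_{k=0}^nE^B_{n,k}(q)\,x^k=\sum_{i=0}^{\lfloor n/2\rfloor}
\gamma_{n,i}(q)\,x^i(1+x)^{n-2i},\qquad \gamma_{n,i}(q)\in\mathbb N[q].
\]
In particular, $E^B_{n,k}(q)-E^B_{n,k-1}(q)\in\mathbb N[q]$ for $1\le k\le n/2$.
For the corresponding expansion in type $A$, see \cite[Corollary~6]{SZ}.
\end{remark}

\section{\texorpdfstring{Permutation tableaux of type $B$}{Permutation tableaux of type B}}
\label{sec:tab}

In \cite{CJK}, the polynomial $B_n$ is first defined with the tableaux of Lam
and Williams \cite{LW}. We check here that both definitions agree, so that
Theorem~\ref{main} applies to tableaux as well. The argument is the Matrix
Ansatz of \cite{CJW} with the second solution given in \cite{CJK}. Because
Theorem~\ref{rec} was proved directly, no bijection between tableaux and signed
permutations is needed.

A word $w\in\{D,E\}^n$ describes the border of a Ferrers diagram, read from
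north-east to south-west, with $D$ for a south step and $E$ for a west step.
Rows and columns may be empty. If there are $k$ columns, we put on top of the
diagram $k$ left-justified \emph{added rows}, of lengths $1,\dots,k$ from top to
bottom. Their last cells are called \emph{diagonal}. A \emph{type $B$
permutation tableau} $T$ of shape $w$ fills all the cells with $0$'s and $1$'s
so that every column contains a $1$, and every $0$ which is diagonal or lies
below a $1$ has only $0$'s to its left.

Let $\row(T)$ count the rows that are not added, $\diag(T)$ the diagonal $1$'s,
and $\so(T)$ the $1$'s lying below another $1$. Let $\PT_B(n)$ be the set of
tableaux whose shape has $n$ letters.

\begin{prop}[{\cite[Theorem~1.1]{CJK}}]
For $n\ge0$, we have
\[
B_n(y,t,q)=\sum_{T\in\PT_B(n)}y^{2\row(T)+\diag(T)}t^{\diag(T)}q^{\so(T)}.
\]
\end{prop}

\begin{proof}
Let $F_w$ be the contribution of the shape $w$ to the right-hand side. We claim
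that, for all words $u$ and $v$,
\begin{equation}\label{eq:ansatz}
F_{uD}=y^2F_u,\qquad yF_{Ev}=tF_{Dv},\qquad
F_{uDEv}=qF_{uEDv}+F_{uDv}+y^2F_{uEv}.
\end{equation}
The first relation removes an empty row. In the shape $Ev$, the last column is a
single diagonal cell, which contains a $1$. Erasing it, and regarding the rest
of its row as an ordinary row, gives the second relation. For the third, look at
the corner cell bordered by the steps $DE$.
\begin{itemize}
\item If it contains a $1$ lying below another $1$, erase the cell.
\item If it contains the only $1$ of its column, the added row ending in this
column contains only $0$'s. Erase this row and the column.
\item If it contains a $0$, its row contains only $0$'s. Erase the row.
\end{itemize}
These operations are bijections onto the tableaux of shapes $uEDv$, $uDv$ and
$uEv$, and they divide the weight by $q$, $1$ and $y^2$ respectively.

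Together with $F_\emptyset=1$, the relations \eqref{eq:ansatz} determine every
$F_w$, by induction on the length, then the number of columns, then the number
of cells. Now let the letters act on polynomials by $Df=y\,D_q[(1+yt)f]$ and
$Ef=t\,D_q[(1+yt)f]$. We have $D1=y^2$ and $yE=tD$, and the rule
$D_q(tf)=qtD_qf+f$ gives $DE=qED+D+y^2E$. So the polynomials $w1$ also satisfy
\eqref{eq:ansatz}, and $F_w=w1$. The sum over $w\in\{D,E\}^n$ is $(D+E)^n1$,
which is $B_n$ by Theorem~\ref{rec}.
\end{proof}

\section{Enumeration formula}\label{sec:formula}

Although we did not need it for Theorem~\ref{main}, the formula for $B_n(y,1,q)$
also follows from the recurrence. As is usual for formulas of Touchard--Riordan
type, we first separate the binomial coefficients, here by a Chebyshev
recurrence. What remains is a telescoping sum.

\begin{thm}[{\cite[Theorem~7.1]{CJK}}]
Let $P_j=\sum_{\ell=0}^{2j}y^\ell q^{\ell(2j-\ell+1)/2}$. For $n\ge0$, we have
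\[
B_n(y,1,q)=\frac1{(1-q)^n}\sum_{j=0}^n(-1)^jP_j
\sum_{i=0}^{2n-2j}y^i\binom n{j+\lceil i/2\rceil}\binom n{\lfloor i/2\rfloor}.
\]
\end{thm}

\begin{proof}
We keep the notation \eqref{eq:K}. By Theorem~\ref{rec}, $(1-q)^nB_n=\Lambda^n1$,
where
\[
(\Lambda f)(t)=Kf(t)-(1+y/t)(1+qyt)f(qt).
\]
Define $f_j\in\mathbb Q(y,q)[t]$, for all $j\in\mathbb Z$, by $f_{-1}=f_0=1$ and
\begin{equation}\label{eq:cheb}
\Lambda f_j=yf_{j-1}+(1+y^2)f_j+yf_{j+1}.
\end{equation}
Then $f_{-1-j}=f_j$, and $\Lambda$ acts on the $f_j$ as multiplication by $K$
acts on the $t^j$. Hence
\[
(1-q)^nB_n=\sum_{j\in\mathbb Z}\kappa_{n,j}f_j
=\sum_{j=0}^n(\kappa_{n,j}+\kappa_{n,j+1})f_j .
\]
By \eqref{eq:K}, $\kappa_{n,j}+\kappa_{n,j+1}$ is $y^j$ times the sum over $i$ in
the statement. It remains to show that $(-y)^jf_j(1)=P_j$ for $j\ge0$.

Let $G(t,z)=\sum_{j\ge0}f_j(t)z^j$. Multiplying \eqref{eq:cheb} by $z^{j+1}/y$
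and summing over $j\ge0$, we get
\[
(1-zt)(1-z/t)\,G(t,z)=1-z-\frac zy(1+y/t)(1+qyt)\,G(qt,z).
\]
We use this with $t=1,q,q^2,\dots$ in turn. As formal power series in $z$,
\[
G(1,z)=\sum_{k\ge0}g_k(z),\qquad
g_k(z)=\Big(-\frac zy\Big)^k\,
\frac{\prod_{i=1-k}^{k}(1+yq^i)}{\prod_{i=-k}^k(1-zq^i)}.
\]
Put $h_k=(1-zq^{-k})g_k(z)$, so that $h_0=1$. From the product form,
\[
g_k(qz)=\frac{q^k-z}{1-zq^{k+1}}\,g_k(z),\qquad
h_{k+1}=-\frac zy\cdot\frac{(1+yq^{-k})(1+yq^{k+1})}{1-zq^{k+1}}\,g_k(z),
\]
and therefore
\[
g_k(z)+qz\,g_k(qz)=\frac{1-qz^2}{1-zq^{k+1}}\,g_k(z)
=\frac{1-qz^2}{(1+z/y)(1+qyz)}\,(h_k-h_{k+1}).
\]
Summing over $k$ gives
\[
G(1,z)+qz\,G(1,qz)=\frac{1-qz^2}{(1+z/y)(1+qyz)}=\frac1{1+z/y}+\frac1{1+qyz}-1.
\]
Taking the coefficient of $z^j$, we see that $R_j=(-y)^jf_j(1)$ satisfies
$R_0=1$ and
\[
R_j=1+yq^jR_{j-1}+y^{2j}q^j\qquad(j\ge1).
\]
The same holds for $P_j$, where the three summands come from $\ell=0$, from
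$1\le\ell\le2j-1$, and from $\ell=2j$. So $R_j=P_j$.
\end{proof}

\section{Open problems}\label{sec:open}

We end with two questions that our argument does not answer.\\

\noindent{\bf Problem 1.} Unlike the proofs in \cite{CJK,CP}, our proof of the
symmetry is not bijective. Can the insertion of Section~\ref{sec:ins} be used to
describe a simple group action on signed permutations which explains the
expansion in Remark~\ref{gamma}?\\

\noindent{\bf Problem 2.} Is there an equally simple insertion for type $B$
permutation tableaux, with $2\diag(T)+1$ choices weighted as in Lemma~\ref{ins}?
It would replace the induction on shapes in Section~\ref{sec:tab}.

\end{document}
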